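\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\cosp}{cosp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title[Products with hypersurfaces over global fields]{On the failure of the integral Hodge/Tate conjecture for products with hypersurfaces of any dimension over global fields}
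\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen and Kok proved that the integral Hodge/Tate conjecture fails on the product of an Enriques surface with a generic hypersurface of odd dimension. We obtain counterexamples from hypersurfaces defined over $\Q$ or $\F_p(t)$, $p\neq2$, of every dimension and every degree $\geq3$, with the necessary exception of cubic surfaces. If the Hodge level is at least $3$, one hypersurface works for all Enriques surfaces at once. In an odd-dimensional Lefschetz pencil in characteristic zero, the conjecture fails for all but finitely many fibres over any finitely generated field. Finally, every smooth complex hypersurface of degree $\geq 3$ other than a cubic surface gives a counterexample with some Enriques surface over $\Q$.
\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a smooth projective variety over an algebraically closed field $k$ and let $\ell$ be a prime invertible in $k$. A class in $\HH^{2i}(Z,\Z_\ell(i))$ is \emph{algebraic} if it is a $\Z_\ell$-linear combination of classes of subvarieties. It is a \emph{Tate class} if it is fixed by the Galois group of some finitely generated field of definition of $Z$. Algebraic classes are Tate classes, and one can ask for the converse.

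\begin{conj}[Integral Tate Conjecture]\label{ITC}
Every Tate class on $Z$ is algebraic.
\end{conj}

The integral Hodge conjecture is the analogous statement for integral Hodge classes when $k=\C$. A torsion class of even degree is both Hodge and Tate, so a non-algebraic one contradicts both conjectures. The first counterexamples, due to Atiyah and Hirzebruch \cite{AH}, were of this kind. Koll\'ar \cite{Kol} later brought degenerations into the subject.

We are concerned with products $X\times S$, where $S$ is an Enriques surface. Benoist and Ottem \cite{BO} found non-algebraic torsion classes when $X$ is a very general curve of positive genus, and Colliot-Th\'el\`ene \cite{CT} recovered them through unramified cohomology. Shen \cite{Shen} treated very general complex hypersurfaces of odd dimension. Kok \cite{Kok} then showed that Conjecture \ref{ITC} fails whenever $\mathrm{char}(k)\neq2$, the surface $S$ is defined over $k$, and $X$ is the geometric generic fibre of a Lefschetz pencil over $k$ of odd-dimensional hypersurfaces of degree $\geq3$. In these theorems $X$ is transcendental over the field of definition of $S$. For elliptic curves there are also examples over small fields \cite[Remark 2.2]{BO}, \cite{Diaz}, \cite{HN}.

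We remove both the transcendence and the parity assumption. Throughout, $K$ is $\Q$ or $\F_p(t)$ with $p$ odd. An algebraically closed field of characteristic not $2$ contains such a $K$ unless it is $\overline{\F}_p$. For a hypersurface $X\subseteq\P^{n+1}$, call a class \emph{ambient} if it is restricted from $\P^{n+1}$. If $X$ is smooth of degree $d$, its primitive Betti number and its Hodge level are
\[
b(n,d)=\frac{(d-1)^{n+2}+(-1)^n(d-1)}{d},\qquad \lambda=n-2\left\lfloor\frac{n+1}{d}\right\rfloor .
\]
Write $\tau_2\in\HH^2(S,\Z_2)$ and $\tau_3\in\HH^3(S,\Z_2)$ for the two non-zero torsion classes of $S$.

\begin{theorem}[cf. Theorem \ref{general}]\label{main}
Let $n\geq1$ and $d\geq3$ with $(n,d)\neq(2,3)$. Put $\tau=\tau_2$ if $n$ is even and $\tau=\tau_3$ if $n$ is odd.
\begin{enumerate}
\item Let $S$ be an Enriques surface over an algebraically closed field $k\supseteq K$. There is a smooth hypersurface $X\subseteq\P^{n+1}_K$ of degree $d$ such that, for $\alpha\in\HH^n(X_k,\Z_2)$,
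\[
\alpha\times\tau\text{ is algebraic}\iff\alpha\bmod 2\text{ is ambient}.
\]
In particular Conjecture \ref{ITC} fails for $X_k\times S$, and the Tate classes modulo the algebraic ones contain $(\Z/2)^{b(n,d)}$.
\item If $\lambda\geq3$, then a single $X$ has this property for all $k\supseteq K$ and all $S$.
\end{enumerate}
\end{theorem}

The inequality $\lambda\geq3$ holds for all $n\geq3$, except for cubics of dimension $3,4,5,6,8$, quartics of dimension $3,4$ and quintic fourfolds. The method also gives explicit equations. For instance, the integral Hodge conjecture fails on the product of
\[
x_0x_1x_2x_3x_4x_5+3(x_0^6+\dots+x_5^6)=0
\]
with every complex Enriques surface (Remark \ref{explicit}).

In Kok's setting, the failure spreads from the generic fibre to nearly all closed fibres.

\begin{theorem}[cf. Theorem \ref{pencil}]\label{intro pencil}
Let $(X_s)_{s\in\P^1}$ be a Lefschetz pencil of odd-dimensional hypersurfaces of degree $\geq3$ and let $S$ be an Enriques surface, both over an algebraically closed field $k$ of characteristic $0$. For every finitely generated subfield $L\subseteq k$, Conjecture \ref{ITC} fails for $X_s\times S$ for all but finitely many $s\in\P^1(L)$.
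\end{theorem}

In odd characteristic the exceptions are finite up to Frobenius. If we may choose the Enriques surface, then $X$ need not be general in any sense.

\begin{theorem}\label{every}
Let $X$ be a smooth projective variety over an algebraically closed field $k\supseteq K$, and let $\ell=2$.
\begin{enumerate}
\item Conjecture \ref{ITC} holds for $X\times S_k$ for all Enriques surfaces $S$ over $K$ if and only if $\HH^*(X,\Z_2)$ is spanned by algebraic classes.
\item Let $X$ be a hypersurface of degree $\geq3$ which is not a cubic surface. If $\mathrm{char}(k)=0$ or $\dim X$ is odd, then $X\times S_k$ has a non-algebraic torsion class of even degree for some Enriques surface $S$ over $K$. In odd dimension, $S$ can be chosen independently of $k$ and $X$.
\end{enumerate}
\end{theorem}

The proofs share one idea. On a singular degeneration we find a class modulo $\ell$ that has degree zero on every subvariety. It keeps this property on the smooth fibre, where no class pairing non-trivially with it can be algebraic. The total space need not be regular, so we can use very singular limits and mixed characteristic.

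Several ingredients come from earlier work. Specializing to characteristic $p$ to obtain examples over $\Q$ is an idea of Hassett and Tschinkel, see \cite{Tot} and \cite[Remark 2.2]{BO}. Combining monodromy with Hilbert irreducibility goes back to Terasoma \cite{Ter}. Theorem \ref{main}(2) rests on a bound for the coniveau modulo $\ell$; Bloch and Esnault \cite{BE} obtained bounds of this type from ordinary reduction at $\ell$. Proposition \ref{Enriques}(2) is an explicit version of the flower pot degenerations of Persson and Horikawa, whose effect on the Brauer class was discovered by Schreieder \cite{Sch}.

\subsection*{Structure of the paper}
Section \ref{prelim} sets up the obstruction and recalls what we need about monodromy. Section \ref{classes} constructs the classes on singular hypersurfaces and on degenerate Enriques surfaces. The theorems are proved in Section \ref{application}. Section \ref{closing} discusses how far the hypotheses can be relaxed and what is left open.

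\section{Preliminaries}\label{prelim}

From now on $k$ and $\kappa$ are algebraically closed fields in which $2\ell$ is invertible. We put $\Lambda=\Z/\ell$. Cohomology is \'etale with coefficients in $\Lambda$ unless stated otherwise, and Tate twists are mostly omitted. The Poincar\'e pairing is written $\langle\,,\rangle$. We let $\Oc_K$ be $\Z$ or $\F_p[t]$.

\subsection{The Cospecialization Map}
A \emph{place} of $k$ is a valuation ring $\Oc$ with fraction field $k$ in which $2\ell$ is invertible. It is henselian with algebraically closed residue field $\kappa$. Every local subring of $k$ containing $1/2\ell$ is dominated by a place. For a projective $\Oc$-scheme $\mathcal Z$ with generic fibre $Z$ and special fibre $Z_0$, proper base change gives
\[
\cosp\colon\HH^i(Z_0)\cong\HH^i(\mathcal Z)\to\HH^i(Z).
\]
This map respects products and pullbacks. It is bijective if $\mathcal Z$ is smooth over $\Oc$, in which case we say that $Z$ has \emph{good reduction}. A hypersurface $X$ \emph{reduces to} a hypersurface $X_0$ if it has an equation over $\Oc$ whose reduction is an equation of $X_0$.

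\begin{definition}
A class on a projective scheme over an algebraically closed field is \emph{$q$-trivial} if it restricts to zero on every closed subset of dimension $\leq q$. A $q$-trivial class of degree $2q$ is called \emph{numerically trivial}.
\end{definition}

The group $\HH^{2q}$ of a projective scheme of dimension $\leq q$ has one summand $\Lambda$ for each $q$-dimensional component. So a class of degree $2q$ is numerically trivial exactly when it has degree zero on all $q$-dimensional subvarieties. On a smooth variety this means that it is orthogonal to the algebraic classes.

\begin{lemma}\label{trivial}
If $c\in\HH^i(Z_0)$ is $q$-trivial, then so is $\cosp(c)$.
\end{lemma}
\begin{proof}
Let $W\subseteq Z$ be closed of dimension $\leq q$. Its schematic closure $\mathcal W\subseteq\mathcal Z$ is flat over $\Oc$, so $W_0$ and $W$ have the same Hilbert polynomial. Hence $c|_{W_0}=0$ and $\cosp(c)|_W=\cosp(c|_{W_0})=0$.
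\end{proof}

\begin{definition}
Let $X_0$ be projective over $\kappa$. A class $a\in\HH^i(X_0)$ is \emph{null} if there are open immersions $U\subseteq X_0$ and $U\subseteq U'$, with $U'$ separated of finite type, such that $a$ is the image of an element of $\ker(\HH^i_c(U)\to\HH^i_c(U'))$.
\end{definition}

\begin{lemma}\label{null}
Let $a\in\HH^i(X_0)$ be null, let $Y_0$ be projective and let $b\in\HH^{2q-i}(Y_0)$. Then $a\times b$ is numerically trivial.
\end{lemma}
\begin{proof}
Let $a'\in\HH^i_c(U)$ be as in the definition and let $\Gamma\subseteq X_0\times Y_0$ be a subvariety of dimension $q$. Put $\Gamma^\circ=\Gamma\cap(U\times Y_0)$. Then $(a\times b)|_\Gamma$ is the image of $c=(a'\times b)|_{\Gamma^\circ}\in\HH^{2q}_c(\Gamma^\circ)$. We may assume $\Gamma^\circ\neq\emptyset$. Let $\Gamma'$ be its closure in $U'\times Y_0$. The map $\HH^{2q}_c(\Gamma^\circ)\to\HH^{2q}_c(\Gamma')$ is an isomorphism. It kills $c$, because $a'\times b$ maps to zero in $\HH_c^{2q}(U'\times Y_0)$. So $c=0$.
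\end{proof}

\begin{remark}\label{spread}
Let $Y$ be smooth and projective over $k\supseteq K$. It has a smooth projective model over a finitely generated normal ring $R$ with $\Oc_K[1/2\ell]\subseteq R\subseteq k$. Any maximal ideal $\mathfrak m\subseteq R$ has finite residue field, so $\mathfrak m\cap\Oc_K=(\pi)$ for a prime element $\pi$. At a place dominating $R_{\mathfrak m}$, the variety $Y$ has good reduction and $\pi$ reduces to zero.
\end{remark}

\subsection{Monodromy}
Let $X\subseteq\P^{n+1}_k$ be a smooth hypersurface of degree $d$. Its $\Z_\ell$-cohomology is torsion free, so $\HH^n(X)=\HH^n(X,\Z_\ell)/\ell$. The ambient classes have codimension $b(n,d)$ in $\HH^n(X)$. By the \emph{monodromy group} we mean the geometric monodromy group on $\HH^n(X)$ of the family of all smooth hypersurfaces of degree $d$.

\begin{lemma}\label{monodromy}
Let $A\subseteq\HH^n(X)$ be a subspace stable under the monodromy group. If $A$ is orthogonal to some non-ambient class, then $A$ consists of ambient classes.
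\end{lemma}
\begin{proof}
Let $V$ be the orthogonal complement of the ambient classes. The vanishing cycles $\delta$ of a Lefschetz pencil span $V$ and are conjugate up to sign, and the monodromy contains the maps $\alpha\mapsto\alpha\pm\langle\alpha,\delta\rangle\delta$. Over $\C$ this holds integrally \cite{Lam}. In odd characteristic it follows by lifting a Lefschetz pencil to the Witt vectors: the critical values lift to disjoint sections, so the two pencils have the same monodromy by Abhyankar's lemma and specialization of the tame fundamental group \cite[XIII]{SGA1}.

If $\alpha\in A$ is not ambient, then $\langle\alpha,\delta\rangle\neq0$ for some $\delta$. Hence $\delta\in A$, and so $V\subseteq A$. Every class orthogonal to $A$ is then ambient.
\end{proof}

\begin{lemma}\label{Hilbert}
Let $K'/K$ be finite separable, let $F_0$ be a form of degree $d$ in $n+2$ variables over $\Oc_K$ and let $0\neq\pi\in\Oc_K$. There is a form $F\equiv F_0\bmod\pi$ over $\Oc_K$ defining a smooth hypersurface $X$ such that the image of $\Gal(K^{\mathrm{sep}}/K')$ in $\mathrm{GL}(\HH^n(X_{\overline K}))$ contains the monodromy group.
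\end{lemma}
\begin{proof}
In the affine space over $K$ of forms $G$, let $M$ be the dense open subset where $F_0+\pi G$ is smooth. Let $M'\to M_{K'}$ be the connected Galois cover defined by the action of $\pi_1(M_{K'})$ on $\HH^n$. Its group contains the monodromy group. The integral form of Hilbert's irreducibility theorem \cite[\S13.3]{FJ} says that the connected finite \'etale cover $M'\to M$ has a connected fibre over some point with coordinates in $\Oc_K$. At such a point $\Gal(K^{\mathrm{sep}}/K')$ surjects onto the group of $M'\to M_{K'}$.
\end{proof}

\section{Cospecializing Classes from Singular Fibres}\label{classes}

\subsection{Persistent Classes}
A null class is only useful if it survives on the smooth fibre. We first show that this does not depend on the smoothing.

Let $P$ be the projective space over $\Z[1/2\ell]$ of hypersurfaces of degree $d$ in $\P^{n+1}$, and let $f$ be the universal family. Let $\mathcal F$ be the quotient of $R^nf_*\Lambda$ by the ambient classes. It is locally constant on the locus $P^\circ$ of smooth hypersurfaces. A hypersurface $X_0$ over $\kappa$ is a geometric point $\bar s$ of $P$, and a class $a\in\HH^n(X_0)$ defines a section $\tilde a$ of $\mathcal F$ over the strict henselization $P_{(\bar s)}$. This scheme is irreducible, since $P$ is regular.

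\begin{definition}
The class $a$ is \emph{persistent} if $\tilde a$ is non-zero at the generic point of $P_{(\bar s)}$.
\end{definition}

\begin{lemma}\label{persistent}
\begin{enumerate}
\item Let $X$ be a smooth hypersurface reducing to $X_0$ at some place. Then $a$ is persistent if and only if $\cosp(a)$ is not ambient.
\item If $\kappa=\C$, then $a$ is persistent if and only if it induces a non-ambient class on smooth hypersurfaces arbitrarily close to $X_0$.
\item Let $W\to P$ be a morphism from an irreducible noetherian scheme and let $a$ be a section of the pullback of $R^nf_*\Lambda$ to $W$. If $a$ is persistent at one geometric point of $W$, then it is so at all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of $P^\circ$ in $P_{(\bar s)}$ is irreducible, so $\tilde a$ vanishes at all of its points or at none. This gives (1), as $\Spec\Oc\to P$ factors through $P_{(\bar s)}$. The same argument on a connected \'etale neighbourhood of $\bar s$ in $P_\C$ gives (2).

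For (3), let $\bar s$ be a geometric point of $W$, and choose a geometric point $\bar\eta$ of $W_{(\bar s)}$ above the generic point of $W$. The induced map $P_{(\bar\eta)}\to P_{(\bar s)}$ is dominant and pulls $\tilde a_{\bar s}$ back to $\tilde a_{\bar\eta}$. So persistence at $\bar s$ is equivalent to persistence at the generic point.
\end{proof}

\subsection{Ordinary Multiple Points}
A point $o$ of a hypersurface $X_0$ is \emph{ordinary of multiplicity $e$} if, in coordinates with $o=[1:0:\dots:0]$, the equation is
\[
x_0^{d-e}G_e+x_0^{d-e-1}G_{e+1}+\dots+G_d,
\]
where $G_i$ is a form of degree $i$ in $x_1,\dots,x_{n+1}$ and $G_e$ defines a smooth hypersurface $E\subseteq\P^n$. We call $o$ \emph{essential} if moreover $2\leq e<d$, and $e\geq3$ when $n$ is even. These conditions give $b(n-1,e)>0$.

\begin{prop}\label{ordinary}
If $X_0$ has an essential point, then $\HH^n(X_0)$ contains a class that is null and persistent.
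\end{prop}
\begin{proof}
Let $\widetilde X_0$ be the blow-up at $o$, with exceptional divisor $E$. Choose a non-ambient $\gamma\in\HH^{n-1}(E)$ and let $a$ be its boundary in
\[
\HH^n_c(\widetilde X_0\setminus E)=\HH^n_c(X_0\setminus\{o\})\cong\HH^n(X_0).
\]
It dies in $\HH^n(\widetilde X_0)$, so it is null.

This construction works in the family obtained by varying $G_{e+1},\dots,G_d$. By Lemma \ref{persistent}(3) we may take these forms general, and then $o$ is the only singular point. Indeed, for $d=e+1$ it suffices that $G_{e+1}=0$ meets $E$ transversally. For $d\geq e+2$, being singular at a given point other than $o$ imposes $n+2$ independent conditions.

Now $\widetilde X_0$ is a smooth ample divisor in the blow-up $\widetilde\P$ of $\P^{n+1}$ at $o$. By the weak Lefschetz theorem, $\HH^i(\widetilde\P)\to\HH^i(\widetilde X_0)$ is bijective for $i=n-1$ and injective for $i=n$. The first fact shows that $\gamma$ does not extend to $\widetilde X_0$, so $a\neq0$. The second shows that non-zero ambient classes of $X_0$ stay non-zero on $\widetilde X_0$, so $a$ is not ambient.

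Finally, smooth $X_0$ in a pencil. The vanishing cycles of an isolated hypersurface singularity lie in degree $n$ only \cite[Corollaire 2.10]{Ill}, so $\cosp$ is injective on $\HH^n$. Thus $\cosp(a)$ is not ambient.
\end{proof}

\subsection{A Sum of Monomials}\label{monomials}
Let $d\geq3$ and $(n,d)\neq(2,3)$. Put $w=\lfloor(n+1)/d\rfloor$, so that
\[
1\leq\lambda=n-2w\leq(d-2)(w+1),
\]
and put $r=\lambda-1$. We use $x_0,\dots,x_w,y_0,\dots,y_w,z_0,\dots,z_r$ as coordinates on $\P^{n+1}$. Divide $\{0,\dots,r\}$ into possibly empty sets $I_0,\dots,I_w$ of size $\leq d-2$, and define
\[
e_j=d-1-|I_j|\geq1,\qquad N_j=y_j^{e_j}\prod_{i\in I_j}z_i,\qquad F_0=\sum_{j=0}^wx_jN_j.
\]
Let $X_0=\{F_0=0\}$, and let $U\subseteq X_0$ be the open subset where $y\neq0$ and all $z_i\neq0$. Setting $z_0=1$, we see that $U$ is a vector bundle of rank $w$ over
\[
B=(\A^{w+1}\setminus\{0\})\times\G_m^r\ \subseteq\ \overline B=\A^{w+1}\times\G_m^r,
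\]
namely the kernel of $(N_j)\colon\Oc_B^{w+1}\to\Oc_B$. Hence $\HH^n_c(U)\cong\HH^{r+1}_c(B)\cong\Lambda$. Let $a\in\HH^n(X_0)$ be the image of a generator.

\begin{prop}\label{key}
Over any $\kappa$, the class $a$ is null, $(n-w-1)$-trivial and persistent.
\end{prop}
\begin{proof}
\emph{1. The class is null.} Let $B'\to\overline B$ be the blow-up of the ideal $(N_0,\dots,N_w)$, which is an isomorphism over $B$. The ideal becomes invertible on $B'$, so $U$ extends to a vector bundle $U'$ over $B'$. The map $\HH^n_c(U)\to\HH^n_c(U')$ is identified with $\HH^{r+1}_c(B)\to\HH^{r+1}_c(B')$. As $B'\to\overline B$ is proper, this factors through $\HH^{r+1}_c(\overline B)=0$.

\smallskip
\emph{2. The class is $(n-w-1)$-trivial.} Let $Z\subseteq X_0$ be closed of dimension $\leq n-w-1$. It suffices to show that $\HH^n_c(U\setminus Z)\to\HH^n_c(U)$ is surjective. By Poincar\'e duality, we must show that a generator of $\HH^n(U)$ is non-zero on $U\setminus Z$.

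Suppose it is zero there. As $B$ is quasi-affine, the bundle $U$ is globally generated. So for a general section $\sigma$, the set $Z'=\sigma^{-1}(Z)$ has codimension $\geq w+1$ in $B$, that is, $\dim Z'\leq r$. Since $\sigma^*$ is an isomorphism on cohomology, a generator of $\HH^n(B)$ vanishes on $B\setminus Z'$. The closure of $Z'$ in $\overline B$ does not contain $\{0\}\times\G_m^r$, and the residue map $\HH^n(B)\to\HH^r(\G_m^r)$ along this subvariety is an isomorphism. So $(z_1)\cup\dots\cup(z_r)$ vanishes on a dense open subset of $\G_m^r$. This is impossible, as its iterated residue is $\pm1$.

\smallskip
\emph{3. Reduction of persistence to topology.} The class $a$ is defined over $\Z[1/2\ell,\zeta_\ell]$, where the compactly supported cohomology of $U$ forms a constant sheaf. By Lemma \ref{persistent}(3) we may assume $\kappa=\C$.

Split $\C^{n+2}=\prod_jV_j$, where $V_j$ has the coordinates $x_j$, $y_j$ and $z_i$ for $i\in I_j$. Let $G_j$ be the sum of the $d$-th powers of these coordinates, and put
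\[
\Phi_j=x_jN_j-\epsilon G_j,\qquad F=\sum_j\Phi_j,\qquad X=\{F=0\}.
\]
This pencil contains the Fermat hypersurface, so $X$ is smooth for small $\epsilon>0$. We must show that the class $a_\epsilon\in\HH^n(X)$ induced by $a$ is not ambient.

The variety $U$ deformation retracts onto
\[
C=\Big\{x=0,\ z_0=1,\ |z_i|=1,\ \sum_j|y_j|^{2e_j}=1\Big\}\cong S^{2w+1}\times(S^1)^r,
\]
so we may take $a$ to be Poincar\'e dual to $C$. The boundary map
\[
\partial\colon\HH^n(X_0)\to\HH^{n+1}_c(\P^{n+1}\setminus X_0)\cong\HH_{n+1}(\P^{n+1}\setminus X_0)
\]
sends $a$ to the class of a tube around $C$. For $(y,z)\in C$ we have $F_0(\theta\overline{N(y,z)},y,z)=\theta$, where the bar is complex conjugation. So such a tube is
\[
\Theta=\big\{[\theta\overline{N(y,z)}:y:z]\ :\ (y,z)\in C,\ |\theta|=1\big\}.
\]
The compact manifold $\Theta$ misses all hypersurfaces near $X_0$, and $\partial$ is a map of sheaves on the parameter space. So for small $\epsilon$ we have $\partial a_\epsilon=[\Theta]$ in $\HH_{n+1}(\P^{n+1}\setminus X)$. As $\partial$ kills ambient classes, it is enough to show that this homology class is non-zero.

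The preimage of $\Theta$ in $\{F_0=1\}\subseteq\C^{n+2}$ is
\[
\Sigma=\Big\{(\overline{N(y,z)},y,z)\ :\ |z_i|=1,\ \sum_j|y_j|^{2e_j}=1\Big\}\cong S^{2w+1}\times(S^1)^{r+1}.
\]
Since $F$ is close to $1$ on $\Sigma$, the preimage of $\Theta$ in the covering $\{F=1\}\to\P^{n+1}\setminus X$ is parametrized by $v\mapsto F(v)^{-1/d}v$ with $v\in\Sigma$. This is homotopic to $\Sigma$ within $\{\mathrm{Re}\,F>0\}$. Put
\[
\Omega_j=\{\mathrm{Re}\,\Phi_j>0\}\subseteq V_j,
\]
and let $\widetilde\Omega_j$ be its preimage in $\C^{n+2}$. Then $\{\mathrm{Re}\,F>0\}\subseteq\bigcup_j\widetilde\Omega_j$. Using the transfer map of the covering, we are reduced to proving that $[\Sigma]\neq0$ in $\HH_{n+1}(\bigcup_j\widetilde\Omega_j)$.

\smallskip
\emph{4. Non-vanishing of $[\Sigma]$.} The argument is of Thom--Sebastiani type. Composing $w$ Mayer--Vietoris boundary maps gives
\[
\Delta\colon\HH_{n+1}\Big(\bigcup_j\widetilde\Omega_j\Big)\to\HH_{n+1-w}\Big(\bigcap_j\widetilde\Omega_j\Big)=\HH_{n+1-w}\Big(\prod_j\Omega_j\Big).
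\]
On $\Sigma$ we have $x_jN_j=|y_j|^{2e_j}$. The open sets $\Sigma_j=\{|y_j|^{2e_j}>1/(w+2)\}$ cover $\Sigma$, and $\Sigma_j\subseteq\widetilde\Omega_j$ for small $\epsilon$. For the cover of $S^{2w+1}$ by the sets $\{y_j\neq0\}$, the iterated boundary of the fundamental class is, up to sign, the class of a torus on which all $|y_j|$ are constant. Shrinking to the cover $(\Sigma_j)$ does not change the homotopy type of the total intersection. So by naturality
\[
\Delta[\Sigma]=\pm[\T_0]\times\dots\times[\T_w],\qquad
\T_j=\Big\{|y_j|^{2e_j}=\tfrac1{w+1},\ |z_i|=1,\ x_j=\overline{N_j}\Big\}\subseteq\Omega_j.
\]
By the K\"unneth formula it remains to see that each $[\T_j]$ is non-zero modulo $\ell$.

Consider the oriented submanifold
\[
\Pi=\{e^{\sqrt{-1}\,\phi}u\ :\ u\in\R_{>0}^{\dim V_j},\ |\phi|<\pi/2d\}\subseteq V_j.
\]
On its closure, $\mathrm{Re}\,\Phi_j=\cos(d\phi)\,\Phi_j(u)$. This is zero if $|\phi|=\pi/2d$. It is $\leq0$ if a coordinate of $u$ vanishes, because $x_jN_j$ involves every coordinate of $V_j$. Hence $\Pi\cap\Omega_j$ is closed in $\Omega_j$.

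On $\T_j$ the monomial $x_jN_j$ is positive, so $\T_j\cap\Pi$ is the single point of $\T_j$ with positive coordinates. In polar coordinates, the tangent space of $\Pi$ is spanned by the radial directions and the diagonal angular direction. That of $\T_j$ is the hyperplane of angular directions preserving $\arg(x_jN_j)$. These spaces are complementary. So the intersection number is $\pm1$, and $[\T_j]\neq0$.
\end{proof}

\subsection{Two Degenerations of Enriques Surfaces}
In this subsection $\ell=2$. We use the following facts about an Enriques surface $S$, see \cite[\S4.2]{Kok}. Its even $\Z_2$-cohomology is algebraic and $\tau_2=K_S$. The reductions of $\tau_2$ and $\tau_3$ modulo $2$ are non-zero. The group $\HH^1(S)$ is generated by the class $\xi$ of the K3 cover, so $\langle\tau_3,\xi\rangle=1$. The algebraic classes form a hyperplane in $\HH^2(S)\cong\Lambda^{12}$, which is therefore $\tau_2^\perp$. Divisors on $S$ have even square, so for $\beta\in\HH^2(S)$
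\begin{equation}\label{Wu}
\langle\beta,\beta\rangle=1\quad\Longrightarrow\quad\langle\tau_2,\beta\rangle=1.
\end{equation}

Let $\iota(u,v)=(u,-v)$ act on $\P^5$, where $u=(u_1,u_2,u_3)$ and $v=(v_1,v_2,v_3)$. Consider triples $Q$ of quadratic forms of the shape $A_i(u)+B_i(v)$. Call $Q$ \emph{admissible} if it defines a smooth surface $T$ missing the two fixed planes of $\iota$. Then $T$ is a K3 surface and $S=T/\iota$ is an Enriques surface. Admissibility is an open condition, satisfied by diagonal forms with a Vandermonde matrix of coefficients. So every congruence class of triples over $\Oc_K$ modulo $\pi\neq0$ contains a triple that is admissible over $K$. Put
\begin{align*}
Q^{\mathrm{odd}}&=(u_1^2-v_1^2,\ u_2^2-v_2^2,\ u_3^2-v_3^2),\\
Q^{\mathrm{ev}}&=(u_1u_2+v_1^2,\ u_1u_3+u_2^2+v_2^2,\ u_3^2+v_1^2+v_2^2+v_3^2).
\end{align*}
Let $Q$ be a triple over a place $\Oc$ which is admissible over $k$ and reduces to one of these two. It defines a complete intersection $\mathcal T$, flat over $\Oc$. As $2$ is invertible, $\mathcal S=\mathcal T/\iota$ is flat and projective, with fibres $S$ and $S_0=T_0/\iota$.

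\begin{prop}\label{Enriques}
Let $X_0$ range over the projective $\kappa$-schemes.
\begin{enumerate}
\item If $Q$ reduces to $Q^{\mathrm{odd}}$, there is a $b\in\HH^1(S_0)$ with $\cosp(b)=\xi$ such that $a\times b$ is numerically trivial for every class $a$ of odd degree on $X_0$.
\item If $Q$ reduces to $Q^{\mathrm{ev}}$, there is a $b\in\HH^2(S_0)$ with $\langle\tau_2,\cosp(b)\rangle=1$ such that $a\times b$ is numerically trivial for every numerically trivial class $a$ on $X_0$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{1.} The involution acts freely on $\mathcal T$. Let $b$ be the class of the \'etale double cover $T_0\to S_0$, so that $\cosp(b)=\xi$. The surface $T_0$ is the union of the eight planes $v_i=\pm u_i$, and each of them is disjoint from its image under $\iota$. So $b$ vanishes on each component of $S_0$, and $a\times b$ vanishes on each subvariety of $X_0\times S_0$.

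\emph{2.} The only fixed point on $T_0$ is $o=[1:0:\dots:0]$. In the chart $u_1=1$ we can eliminate $u_2$ and $u_3$, which gives the surface
\[
v_1^2+v_2^2+v_3^2+(v_2^2+v_1^4)^2=0
\]
with $\iota=-1$. This surface is integral and its complement in $T_0$ is a curve, so $T_0$ is integral. The point $o$ is a node.

The blow-up $\widetilde T_0$ at $o$ is smooth along the exceptional conic $E$, we have $E^2=-2$, and $E$ is the fixed locus of $\iota$. Hence $g\colon\widetilde T_0\to\widetilde S_0=\widetilde T_0/\iota$ is a flat double cover branched along $D=g(E)\cong E$. Write $g_*\Oc=\Oc\oplus\mathcal L^{-1}$, so that $g^*\mathcal L=\Oc(E)$. Then
\[
(\mathcal L\cdot\mathcal L)=-1,\qquad\deg\mathcal L|_D=-2.
\]
The map $\widetilde S_0\to S_0$ contracts $D$ and is an isomorphism elsewhere. Since $c_1(\mathcal L)$ vanishes in $\HH^2(D)$, it is the pullback of some $b\in\HH^2(S_0)$, and $\int_{S_0}b^2=1$. The trace map of a flat family commutes with base change \cite[XVIII, Th\'eor\`eme 2.9]{SGA4}, so $\int_S\cosp(b)^2=1$. Now \eqref{Wu} gives $\langle\tau_2,\cosp(b)\rangle=1$.

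Let $a\in\HH^{2q}(X_0)$ be numerically trivial and let $\Gamma\subseteq X_0\times S_0$ be a subvariety of dimension $q+1$. If $\Gamma$ lies over the image of $o$, then $b$ vanishes on it. Otherwise it has a strict transform $\widetilde\Gamma\subseteq X_0\times\widetilde S_0$. Then $\int_\Gamma a\times b$ is the degree of $a$ on the pushforward to $X_0$ of the $q$-cycle $c_1(\mathcal L)\cap[\widetilde\Gamma]$, which is zero.
\end{proof}

\section{Application to the Integral Hodge/Tate Conjecture}\label{application}

\subsection{Hypersurfaces over Global Fields}
We prove Theorem \ref{main} with an arbitrary second factor and an arbitrary prime.

\begin{theorem}\label{general}
Let $n\geq1$ and $d\geq3$ with $(n,d)\neq(2,3)$. For a smooth hypersurface $X\subseteq\P^{n+1}_K$ of degree $d$, a smooth projective variety $Y$ over $k\supseteq K$ and an integer $j\equiv n\bmod2$, consider the following property.
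\begin{itemize}
\item[$(*)$] If $\alpha\in\HH^n(X_k,\Z_\ell)$ is not ambient modulo $\ell$ and $y\in\HH^j(Y,\Z_\ell)$ is not divisible by $\ell$, then $\alpha\times y$ is not algebraic.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item For every $Y$ there is an $X$ satisfying $(*)$ for all $j$.
\item There is an $X$ satisfying $(*)$ for all $k$, all $Y$ and all $j>2\dim Y-\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a cycle $\Gamma$ on $X_k\times Y$ and $b\in\HH^*(Y)$, write $\Gamma^*b=\mathrm{pr}_{X*}([\Gamma]\cup\mathrm{pr}_Y^*b)$. If this has degree $n$, then
\begin{equation}\label{adjoint}
\langle c,\Gamma^*b\rangle=\pm\int_\Gamma c\times b\qquad\text{for all }c\in\HH^n(X_k).
\end{equation}
Suppose that $\alpha\times y$ is algebraic and that $y$ is not divisible by $\ell$. Modulo $\ell$, the product is the class of a cycle $\Gamma$ and $y$ is non-zero. Choosing $b\in\HH^{2\dim Y-j}(Y)$ with $\langle y,b\rangle=1$, we find $\alpha\bmod\ell=\pm\Gamma^*b$. So it suffices to show that the relevant classes $\Gamma^*b$ are ambient.

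\emph{1.} Choose $R$, $\pi$ and a place as in Remark \ref{spread}. Let $L$ be the fraction field of $R$. The field $K'=L\cap K^{\mathrm{sep}}$ is finite over $K$. Let $X$ be given by Lemma \ref{Hilbert} for $K'$, $\pi$ and the form $F_0$ of \S\ref{monomials}. Let $A\subseteq\HH^n(X_k)$ be the span of all classes $\Gamma^*b$ of degree $n$.

Let $a$ be the class of Proposition \ref{key}. It is persistent, so $\cosp(a)$ is not ambient. As $Y$ has good reduction, every $b$ is of the form $\cosp(b_0)$. By Lemmas \ref{null} and \ref{trivial}, the class $\cosp(a)\times b=\cosp(a\times b_0)$ is numerically trivial. So $A$ is orthogonal to $\cosp(a)$ by \eqref{adjoint}.

Both $X$ and $Y$ are defined over $L$, so $A$ is stable under $\Aut(k/L)$. This group surjects onto $\Gal(K^{\mathrm{sep}}/K')$. Hence $A$ is stable under the monodromy group, and Lemma \ref{monodromy} shows that it consists of ambient classes.

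\emph{2.} Fix a prime element $\pi\in\Oc_K$ not dividing $2\ell$, and let $X$ be given by Lemma \ref{Hilbert} for $K'=K$, $\pi$ and $F_0$. Given $k$, choose a place above $\pi$. Let $A\subseteq\HH^n(X_k)$ be spanned by the classes $\Gamma^*b$ of degree $n$, for all $Y$ and all $b$ of degree $<\lambda$. The cycles involved have dimension
\[
\frac{n+\deg b}{2}<\frac{n+\lambda}{2}=n-w.
\]
By Proposition \ref{key} and Lemma \ref{trivial}, the non-ambient class $\cosp(a)$ vanishes on their images in $X_k$. So it is orthogonal to $A$. Since $A$ is stable under $\Aut(k/K)$, we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha\bmod2$ is ambient, then $\alpha\times\tau$ is zero or the product of a linear section with $K_S$, so it is algebraic. The converse is Theorem \ref{general} with $\ell=2$, $Y=S$ and $y=\tau$. Here $2\dim Y-j\leq2$, so part (2) applies when $\lambda\geq3$.
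\end{proof}

\begin{remark}\label{explicit}
To obtain just one non-algebraic class, Lemma \ref{Hilbert} is not needed: any $\alpha$ with $\langle\alpha,\cosp(a)\rangle\neq0$ will do. So if $\lambda\geq3$, then every smooth hypersurface over $\Q$ with equation congruent to $F_0$ modulo an odd prime violates the integral Hodge conjecture with every complex Enriques surface. For $d=n+2\geq5$ we can take $x_0\cdots x_{n+1}+3\sum x_i^{d}=0$. This is smooth, since at a singular point $3d\,x_i^d=-x_0\cdots x_{n+1}$ for all $i$, and multiplying these equations forces all $x_i$ to vanish.
\end{remark}

\subsection{Closed Fibres of a Pencil}
In this subsection $Y$ is a smooth projective variety over $k$ such that $\HH^*(Y,\Z_\ell)$ has non-zero torsion.

\begin{prop}\label{criterion}
Let $X$ be a smooth hypersurface over $k$. Suppose there is a place at which $Y$ has good reduction and $X$ reduces to a hypersurface with an essential point. Then $X\times Y$ has a non-algebraic torsion class of even degree.
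\end{prop}
\begin{proof}
The torsion subgroups of $\HH^j(Y,\Z_\ell)$ and $\HH^{2\dim Y+1-j}(Y,\Z_\ell)$ are dual. So there is a torsion class $y$ of degree $\equiv n\bmod2$ that is not divisible by $\ell$. Choose $b\in\HH^*(Y)$ with $\langle y,b\rangle=1$. Let $a$ be the class of Proposition \ref{ordinary}. Since $\cosp(a)\neq0$, there is an $\alpha\in\HH^n(X,\Z_\ell)$ with $\langle\alpha,\cosp(a)\rangle=1$. Then $\alpha\times y$ pairs non-trivially with $\cosp(a)\times b$, which is numerically trivial by Lemmas \ref{null} and \ref{trivial}.
\end{proof}

A node is essential if $n$ is odd and $d\geq3$. So Kok's theorem follows by taking a place of $\overline{k(\P^1)}$ above a critical value of the pencil. A Lefschetz pencil has $(n+2)(d-1)^{n+1}\geq3$ nodal members, so the next result contains Theorem \ref{intro pencil}.

\begin{theorem}\label{pencil}
Let $X_s=\{F+sG=0\}$ be a pencil of hypersurfaces over $k$ whose members at $s=0,1,\infty$ each have an essential point. Let $L\subseteq k$ be finitely generated. Let $\mathcal E$ be the set of $s\in L$ such that $X_s$ is smooth and all torsion classes of even degree on $X_s\times Y$ are algebraic.

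If $\mathrm{char}(k)=0$, then $\mathcal E$ is finite. If $\mathrm{char}(k)=p$, then $\mathcal E$ is contained in finitely many sets of the form $\{s^{p^i}:i\geq0\}$.
\end{theorem}
\begin{proof}
After enlarging $L$, we can find a finitely generated normal domain $R\ni1/2\ell$ with fraction field $L$ with the following properties: $F$ and $G$ are defined over $R$, the variety $Y$ has a smooth projective model over $R$, and each of $F$, $F+G$, $G$ defines a hypersurface with an essential point over every geometric point of $\Spec R$.

Let $s\in\mathcal E$, and suppose that one of $s$, $1/s$, $1/(1-s)$ is not in $R$. As $R$ is normal, some place of $k$ contains $R$ but not this element. There $s$ reduces to $\infty$, $0$ or $1$, which contradicts Proposition \ref{criterion}. Hence $s$ and $1-s$ lie in $R^*$. This group is finitely generated \cite[Chapter 2, \S7]{Lang}. In characteristic $0$, the equation $s+s'=1$ has finitely many solutions in any finitely generated multiplicative group, by the theorem of Siegel, Mahler and Lang \cite[Chapter 8]{Lang}.

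In characteristic $p$ we recall the standard argument. Suppose $s,1-s\in R^*$ and $s\notin L^p$. The forms $\omega_1=\mathrm d\log s$ and $\omega_2=\mathrm d\log(1-s)$ satisfy $s(\omega_2-\omega_1)=\omega_2\neq0$, so they determine $s$. They depend only on classes in the finite group $R^*/R^{*p}$, so there are finitely many such $s$. By normality, every other solution is either a $p^i$-th power of one of these or lies in the finite field $\bigcap_iL^{p^i}$.
\end{proof}

\subsection{An Arbitrary First Factor}

\begin{proof}[Proof of Theorem \ref{every}]
\emph{1.} Suppose $\HH^*(X,\Z_2)$ is algebraic. Then it vanishes in odd degrees, so it is torsion free by duality. By the K\"unneth formula, the even cohomology of $X\times S_k$ is spanned by products of even classes, and these are algebraic.

For the converse, choose a model of $X$ over a ring $R$ as in Remark \ref{spread}.

Suppose first that $\HH^*(X,\Z_2)$ is non-zero in some odd degree. Take a class $\alpha$ of that degree which is not divisible by $2$, and $c\in\HH^*(X)$ with $\langle\alpha,c\rangle=1$. Choose any $\mathfrak m$, with corresponding prime $\pi$ and place. Let $S$ be defined by an admissible triple over $\Oc_K$ congruent to $Q^{\mathrm{odd}}$ modulo $\pi$. As $X$ has good reduction, $c$ is in the image of $\cosp$. So $c\times\xi$ is numerically trivial by Proposition \ref{Enriques}(1) and Lemma \ref{trivial}. Therefore $\alpha\times\tau_3$ is not algebraic.

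We may now assume that $\HH^*(X,\Z_2)$ is torsion free and that some $M=\HH^{2i}(X,\Z_2(i))$ contains a non-algebraic class. Consider the representation $\rho\colon\pi_1(\Spec R)\to\mathrm{GL}(M)$. If its image is finite, then that class is a Tate class. Its pullback to $X\times S_k$ is then a non-algebraic Tate class, for any $S$.

If the image is infinite, it meets the open set $\{g\equiv1\bmod4,\ g\neq1\}$, whose elements have infinite order. The Frobenius elements of closed points are dense, by the Chebotarev theorem \cite{Serre}. So we can choose $\mathfrak m$ such that its Frobenius has infinite order on $M$. Let $X_0$ be the reduction of $X$ at a corresponding place. Every algebraic class on $X_0$ is fixed by a power of Frobenius, so these classes do not span $\HH^{2i}(X_0,\Z_2(i))$. By Nakayama's lemma they do not span $\HH^{2i}(X_0)$ either. Poincar\'e duality now gives a non-zero numerically trivial class $a$ on $X_0$.

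Take $\alpha\in M$ with $\langle\alpha,\cosp(a)\rangle=1$, and let $S$ be defined by an admissible triple congruent to $Q^{\mathrm{ev}}$ modulo $\pi$. With $b$ as in Proposition \ref{Enriques}(2), the class $\cosp(a\times b)$ is numerically trivial and pairs to $1$ with $\alpha\times\tau_2$. So this torsion class is not algebraic.

\emph{2.} Let $n=\dim X$ be even and $\mathrm{char}(k)=0$. Since $\lambda>0$, the middle Hodge numbers of $X$ are not concentrated in type $(n/2,n/2)$. Take $i=n/2$ and restrict $\rho$ to a closed point of $\Spec(R\otimes\Q)$. By the Hodge--Tate decomposition \cite{Fal}, the resulting representation has a non-zero Hodge--Tate weight. So $\rho$ has infinite image, and the last case above applies.

For odd $n$, fix a prime $\pi\nmid2$ and a surface $S$ over $K$ defined by an admissible triple congruent to $Q^{\mathrm{odd}}$ modulo $\pi$. Apply Proposition \ref{Enriques}(1) with $X_0=S_0$ and $a=b$. It shows that $\xi\times\xi$ is numerically trivial, so $\tau_3\times\tau_3$ is not algebraic on $S_k\times S_k$. Choose $\alpha,\alpha'\in\HH^n(X,\Z_2)$ with $\langle\alpha,\alpha'\rangle=1$. The composite of the correspondences $\tau_3\times\alpha$ and $\alpha'\times\tau_3$ is $\tau_3\times\tau_3$, so they are not both algebraic.
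\end{proof}

\section{Closing Remarks}\label{closing}

\subsection{Very General Hypersurfaces}
In the theorems of Shen and Kok, the hypersurface is general with respect to a surface fixed in advance. For all but finitely many $(n,d)$ with $d\geq3$, this dependence can be removed.

\begin{prop}\label{generic}
Let $X\subseteq\P^{n+1}_k$ be a hypersurface of degree $d\geq3$ whose coefficients are algebraically independent over the prime field. If $\lambda\geq3$ or $d\geq15$, then $X\times S$ has a non-algebraic torsion class of even degree for every Enriques surface $S$ over $k$.
\end{prop}
\begin{proof}
If $\lambda\geq3$, take a place at which $X$ reduces to $\{F_0=0\}$ and argue as in Remark \ref{explicit}. This leaves $n\leq2$ and $d\geq15$.

We have $h^0(T_S)=0$ and $h^1(T_S)=10$, so the moduli stack of polarized Enriques surfaces is Deligne--Mumford of dimension at most $10$, see \cite{Lie}. Hence $S$ is defined over an algebraically closed subfield $k_1\subseteq k$ of transcendence degree $\leq10$ over the prime field. Let $W\subseteq P_{k_1}$ be the closure of the image of the point $[X]$. It has codimension $\leq10$.

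Put $(e,m)=(2,4)$ if $n=1$ and $(e,m)=(3,3)$ if $n=2$. The space of forms of degree $m$ has dimension $\geq11$. So over $k_1$ there are points $o_0,\dots,o_{10}$ and forms $G_0,\dots,G_{10}$ of degree $m$ with $G_i(o_j)\neq0$ exactly when $i=j$. Let $C_i$ be the equation of a cone with vertex $o_i$ over a smooth hypersurface of degree $e$. Let $H$ be a linear form vanishing at no $o_j$, and set
\[
\Psi_i=C_i\,G_i^{e+1}H^{d-e-m(e+1)}.
\]
If $c_i\neq0$, then $\sum_jc_j\Psi_j$ has an essential point at $o_i$. So the $\Psi_i$ span a linear space $\P^{10}\subseteq P_{k_1}$ all of whose members have an essential point. This space meets $W$. Take a place of $k$ dominating the local ring of $W$ at a point of intersection. It contains $k_1$, so $S$ has good reduction, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Plane Cubics}
Theorem \ref{main}(2) and Proposition \ref{generic} do not extend to $(n,d)=(1,3)$. For the curve with $j$-invariant $0$, the following was shown in \cite[\S3]{BO}.

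\begin{prop}
For every elliptic curve $E$ over $k$ there is an Enriques surface $S$ such that the even $\Z_2$-cohomology of $E\times S$ is algebraic.
\end{prop}
\begin{proof}
Take two distinct connected \'etale double covers $E_i\to E=E_i/\langle P_i\rangle$, $i=1,2$. The Lieberman involution $(x,y)\mapsto(x+P_1,-y+P_2)$ acts freely on the Kummer surface of $E_1\times E_2$, see \cite[\S1]{HN}. Let $S$ be the quotient.

If $2y_0=P_2$, then $E_1\times\{y_0\}$ avoids the $2$-torsion points, and the involution acts on it as translation by $P_1$. This gives a map $f_1\colon E\to S$ such that $f_1^*\xi$ is the class of $E_1\to E$. On the Kummer surface the involution also equals $(x,y)\mapsto(-x+P_1,y+P_2)$, which gives $f_2$ in the same way. The classes $f_i^*\xi$ span $\HH^1(E,\Z/2)$, so the K\"unneth components of the two graphs span $\HH^1(E,\Z_2)\otimes\HH^3(S,\Z_2)$. All other K\"unneth summands of even degree are algebraic.
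\end{proof}

\subsection{Remaining Cases}
Hyperplanes, quadrics and cubic surfaces have algebraic cohomology, so the range of $(n,d)$ in Theorem \ref{main}(1) is optimal. The field $\overline\F_p$ should also be a true exception. Schoen \cite{Schoen} proved that the Tate conjecture for surfaces over finite fields implies Conjecture \ref{ITC} for $1$-cycles over $\overline\F_p$, and hence for the product of a curve with an Enriques surface.

We leave three questions open. We have not proved Theorem \ref{main}(2) for $\lambda\leq2$, where plane cubics are our only counterexample. Similarly, Proposition \ref{generic} leaves finitely many pairs $(n,d)$ undecided. Finally, we do not know whether the conjecture fails for the generic fibre of \emph{every} even-dimensional Lefschetz pencil with $\lambda>0$ and \emph{every} Enriques surface, because a node of even dimension is not essential.

\begin{thebibliography}{99}

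\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962), 25--45.

\bibitem{BO} O. Benoist and J. C. Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. 95 (2020), 27--35.

\bibitem{BE} S. Bloch and H. Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. 304 (1996), 303--314.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique}, Manuscripta Math. 160 (2019), 561--565.

\bibitem{Diaz} H. A. Diaz, \emph{On the unramified cohomology of certain quotient varieties}, arXiv:1906.06598.

\bibitem{Fal} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988), 255--299.

\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, third edition, Springer, 2008.

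\bibitem{HN} J. Huryn and W. C. Newman, \emph{On the torsion in the Chow motive of an Enriques surface}, arXiv:2609.04360.

\bibitem{Ill} L. Illusie, \emph{Perversit\'e et variation}, Manuscripta Math. 112 (2003), 271--295.

\bibitem{Kok} K. Kok, \emph{On the failure of the integral Hodge/Tate conjecture for products with projective hypersurfaces}, arXiv:2305.08961.

\bibitem{Kol} J. Koll\'ar, \emph{Trento examples}, in: Classification of Irregular Varieties, Lecture Notes in Math. 1515, Springer, 1992.

\bibitem{Lam} K. Lamotke, \emph{The topology of complex projective varieties after S. Lefschetz}, Topology 20 (1981), 15--51.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{Lie} C. Liedtke, \emph{Arithmetic moduli and lifting of Enriques surfaces}, J. reine angew. Math. 706 (2015), 35--65.

\bibitem{Schoen} C. Schoen, \emph{An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields}, Math. Ann. 311 (1998), 493--500.

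\bibitem{Sch} S. Schreieder, \emph{Infinite torsion in Griffiths groups}, arXiv:2011.15047.

\bibitem{Serre} J.-P. Serre, \emph{Zeta and $L$ functions}, in: Arithmetical Algebraic Geometry, Harper and Row, 1965, 82--92.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{Shen} M. Shen, \emph{Vanishing cycles under base change and the integral Hodge conjecture}, arXiv:1901.07091.

\bibitem{Ter} T. Terasoma, \emph{Complete intersections with middle Picard number $1$ defined over $\Q$}, Math. Z. 189 (1985), 289--296.

\bibitem{Tot} B. Totaro, \emph{On the integral Hodge and Tate conjectures over a number field}, Forum Math. Sigma 1 (2013), e4.

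\end{thebibliography}

\end{document}
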